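\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\mH}{\mathbb H}
\newcommand{\mL}{\mathbb L}
\newcommand{\va}{\boldsymbol a}
\newcommand{\vb}{\boldsymbol b}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\vf}{\boldsymbol f}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vw}{\boldsymbol w}
\newcommand{\vH}{\boldsymbol H}
\newcommand{\vphi}{\boldsymbol\phi}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\ds}{\,ds}

\title{A short proof of the existence of weak solutions\\
of the Landau--Lifshitz--Bloch equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

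\begin{abstract}
We give a short proof of Le's theorem that the Landau--Lifshitz--Bloch equation
above the Curie temperature has a global weak solution for initial data in
$\mH^1$. We solve the equation for the effective field before discretising it.
The Faedo--Galerkin approximations then obey the law of motion exactly, and one
energy identity together with the Arzel\`a--Ascoli theorem yields a solution
with all the asserted regularity. No eigenfunctions, projection estimates, spaces
of negative or fractional order, elliptic regularity, or lemmas of Aubin--Lions
type are used.

\medskip
{\bf Key words}: Landau--Lifshitz--Bloch, Gilbert form, Faedo--Galerkin method

{\bf AMS subject classifications}: 35K59, 35Q60, 82D40
\end{abstract}

\section{Introduction}

The Landau--Lifshitz--Gilbert (LLG) equation describes a magnetisation of fixed
length, which is appropriate for a ferromagnet well below its Curie temperature.
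At higher temperatures the length varies, and Garanin's Landau--Lifshitz--Bloch
(LLB) equation~\cite{Garanin} is used instead. Above the Curie temperature it
consists of a law of motion for the spin polarisation
$\vu:[0,T]\times D\to\R^3$, where $D\subset\R^d$ and $d=1,2,3$, and a formula for
the effective field $\vH$:
\begin{equation}\label{eq:system}
\partial_t\vu=\kappa_1\vH+\gamma\,\vu\times\vH,
\qquad
\vH=\Delta\vu-\frac{\kappa_2}{\kappa_1}(1+\mu|\vu|^2)\vu .
\end{equation}
The constants $\kappa_1,\kappa_2,\gamma,\mu$ are positive. Eliminating $\vH$ gives
\begin{equation}\label{eq:LLB}
\partial_t\vu=\kappa_1\Delta\vu+\gamma\,\vu\times\Delta\vu
-\kappa_2(1+\mu|\vu|^2)\vu ,
\end{equation}
to which we add $\vu(0)=\vu_0$ and the homogeneous Neumann condition.

Le~\cite{Le} proved that \eqref{eq:LLB} has a global weak solution for every
$\vu_0\in\mH^1$. That proof projects \eqref{eq:LLB} onto eigenfunctions of the
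Laplacian and tests with $\vu_n$ and $\Delta\vu_n$. Much of the remaining work
is caused by the projection $\Pi_n$: the product $\vu_n\times\Delta\vu_n$ is
bounded in $L^2(0,T;\mL^{3/2})$, but this bound does not pass directly to
$\Pi_n(\vu_n\times\Delta\vu_n)$. The projected term is therefore estimated in the
dual of a fractional power space, and compactness is obtained from fractional
Sobolev spaces in time. The limits of the projected and unprojected terms must then
be identified, and the regularity in $\mL^{3/2}$ is recovered at the end.

The later treatments closest to ours keep this scheme. Le, Soenjaya and
Tran~\cite[Section~3]{LST} estimate the projected term in $\mL^2$, at the price of
elliptic regularity and, for $d=3$, Agmon's inequality. For a model with spin
diffusion, Soenjaya~\cite{SoeSpin} works in the same framework and concludes by
the Aubin--Lions lemma. That lemma can also be used to shorten~\cite{Le}, but the
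eigenfunctions, the estimate of $\Pi_n$ in a dual norm and the final return to
$\mL^{3/2}$ remain. Projection onto eigenfunctions also underlies the recent
existence theory for the unreduced LLB model~\cite{SoeFull}.

Here we remove the projected term altogether. We keep the first equation in
\eqref{eq:system} exact and discretise only the second. This is possible because
the map $\vH\mapsto\kappa_1\vH+\gamma\,\vu\times\vH$ is invertible for every
$\vu\in\R^3$. The only estimate comes from testing with $\partial_t\vu_n$, which
is allowed in any Galerkin space. It bounds $\vu_n$ in $\mH^1$ and $\vH_n$ in
$L^2(0,T;\mL^2)$. The exact law of motion then bounds $\partial_t\vu_n$ in
$L^2(0,T;\mL^{3/2})$, which gives compactness and H\"older continuity at once.

Inverting the law of motion is the analogue of passing to Gilbert's form of the
LLG equation~\cite{Gilbert}. The idea of discretising such a form and testing with
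the time derivative is taken from Alouges and Soyeur~\cite{AS}, who applied it to
a penalised LLG equation; see~\cite{PRT} for an equation of Gilbert type without
a length constraint. The form \eqref{eq:system} and its energy identity are
known~\cite[Section~2]{SoeSpin}, and $\vH$ is a separate unknown in the mixed
finite element methods of~\cite{SoeMixed}. Our contribution is the observation
that exact inversion makes the existence proof for \eqref{eq:LLB} elementary.
We have not seen it used for this purpose.

Section~\ref{sec:main} states the theorem, Section~\ref{sec:FG} constructs the
approximations, and Section~\ref{sec:exist} passes to the limit. The Appendix
states the three textbook theorems that we quote.

\section{Notation and statement of the main result}\label{sec:main}

We write $\mL^p=L^p(D;\R^3)$ and $\mH^1=H^1(D;\R^3)$. The $L^2(D)$ scalar product
of vector or matrix fields is $\ip{\cdot,\cdot}$, and $C$ denotes constants
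independent of $n$ and of the time variables. The Laplacian is taken in the sense of
distributions, and $\vu\times\Delta\vu$ is the pointwise product. The notion of
solution is that of~\cite{Le}.

\begin{definition}\label{def:weak}
A map $\vu:[0,T]\to\mH^1\cap\mL^4$ is a \emph{weak solution} of \eqref{eq:LLB}
if, for all $t\in[0,T]$ and $\vphi\in C_0^\infty(D;\R^3)$,
\begin{align}\label{eq:weak}
\ip{\vu(t),\vphi}=\ip{\vu_0,\vphi}
&-\kappa_1\int_0^t\ip{\nabla\vu,\nabla\vphi}\ds
-\gamma\int_0^t\ip{\vu\times\nabla\vu,\nabla\vphi}\ds\nonumber\\
&-\kappa_2\int_0^t\ip{(1+\mu|\vu|^2)\vu,\vphi}\ds .
\end{align}
\end{definition}

\begin{theorem}\label{thm:main}
Let $D\subset\R^d$, $d\in\{1,2,3\}$, be a bounded domain admitting a bounded
extension operator $H^1(D)\to H^1(\R^d)$. For all $T>0$ and $\vu_0\in\mH^1$,
equation \eqref{eq:LLB} has a weak solution $\vu$ with
$\Delta\vu\in L^2(0,T;\mL^2)$ and $\vu\times\Delta\vu\in L^2(0,T;\mL^{3/2})$, and
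with the following properties.
\begin{enumerate}
\item[(a)] For every $t\in[0,T]$, as an identity in $\mL^{3/2}$,
\[
\vu(t)=\vu_0+\kappa_1\int_0^t\Delta\vu\ds+\gamma\int_0^t\vu\times\Delta\vu\ds
-\kappa_2\int_0^t(1+\mu|\vu|^2)\vu\ds .
\]
\item[(b)] $\vu\in C^\alpha([0,T];\mL^{3/2})$ for every $\alpha\in(0,\frac12]$.
\item[(c)] $\sup_{t\in[0,T]}\|\vu(t)\|_{\mH^1}<\infty$.
\item[(d)] For almost every $t$,
$\ip{\Delta\vu(t),\vphi}=-\ip{\nabla\vu(t),\nabla\vphi}$ for all $\vphi\in\mH^1$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.2]{Le}, which assumes the $C^m$ extension property
with $d<2m$ and asserts (a), (b) for $\alpha\le\frac14$, and (c) in $\mL^2$.
Property (d) is the weak form of the Neumann condition. The range $d\le3$ is the
standing assumption of~\cite{Le}; higher dimensions are treated in
Remark~\ref{rem:dim}.
\end{remark}

\section{Faedo--Galerkin approximation}\label{sec:FG}

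Put $c=\kappa_2/\kappa_1$ and, for $\va,\vb\in\R^3$,
\[
M(\va)\vb=\kappa_1\vb+\gamma\,\va\times\vb,
\qquad
\vf(\va)=c(1+\mu|\va|^2)\va .
\]
The proof rests on the identity
\begin{equation}\label{eq:M}
\vb\cdot M(\va)\vb=\kappa_1|\vb|^2 .
\end{equation}
It shows that the matrix $M(\va)$ has an inverse of norm at most $1/\kappa_1$.
The inverse is Lipschitz in $\va$, because
$M(\va)^{-1}-M(\vb)^{-1}=M(\va)^{-1}\bigl(M(\vb)-M(\va)\bigr)M(\vb)^{-1}$.

By Lemma~\ref{lem:Sobolev}, $\mH^1$ embeds in $\mL^6$, and compactly in $\mL^4$.
The energy and its derivative are thus defined on $\mH^1$:
\begin{align*}
E(\vv)&=\tfrac12\|\nabla\vv\|_{\mL^2}^2+\tfrac c2\|\vv\|_{\mL^2}^2
+\tfrac{c\mu}4\|\vv\|_{\mL^4}^4,\\
E'(\vv)\vphi&=\ip{\nabla\vv,\nabla\vphi}+\ip{\vf(\vv),\vphi}.
\end{align*}

Take any dense sequence $\{\vphi_k\}$ in $\mH^1$ and set
$S_n=\operatorname{span}\{\vu_0,\vphi_1,\dots,\vphi_n\}$. We seek
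$\vu_n\in C^1([0,T];S_n)$ and $\vH_n\in C([0,T];\mL^2)$ such that
$\vu_n(0)=\vu_0$ and, at every time,
\begin{align}
\partial_t\vu_n&=M(\vu_n)\vH_n &&\text{a.e. in }D,\label{eq:motion}\\
\ip{\vH_n,\vphi}&=-E'(\vu_n)\vphi &&\text{for all }\vphi\in S_n.\label{eq:field}
\end{align}
The field $\vH_n$ is not required to lie in $S_n$. This is why \eqref{eq:motion}
needs no projection.

\begin{lemma}\label{lem:approx}
Such a pair exists for every $n$, and for all $\tau,t\in[0,T]$,
\begin{gather}
\|\vu_n(t)\|_{\mH^1}+\|\vH_n\|_{L^2(0,T;\mL^2)}\le C,\label{eq:bound}\\
\|\vu_n(t)-\vu_n(\tau)\|_{\mL^{3/2}}\le C|t-\tau|^{1/2}.\label{eq:holder}
\end{gather}
\end{lemma}

\begin{proof}
Write $\vu_n=\sum_jy_j\ve_j$ in a basis $\{\ve_j\}$ of $S_n$, and define
$\vH_n=M(\vu_n)^{-1}\partial_t\vu_n$. Then \eqref{eq:motion} holds, and
\eqref{eq:field} becomes
\[
G(y)\,y'=-\nabla_yE\Bigl(\sum_jy_j\ve_j\Bigr),
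\qquad
G_{ij}(y)=\ip{M(\vu_n)^{-1}\ve_j,\ve_i}.
\]
The right-hand side is polynomial in $y$. Since $S_n\subset\mL^4$, the maps
$y\mapsto M(\vu_n)^{-1}\ve_j\in\mL^2$ are Lipschitz, and hence so is $G$.
Moreover $G(y)$ is invertible: if $\xi\ne0$ and
$\vw=M(\vu_n)^{-1}\sum_j\xi_j\ve_j$, then \eqref{eq:M} gives
$\xi\cdot G(y)\xi=\kappa_1\|\vw\|_{\mL^2}^2>0$. Lemma~\ref{lem:ODE} therefore
provides a local solution with $\vu_n(0)=\vu_0$.

Choose $\vphi=\partial_t\vu_n$ in \eqref{eq:field}. By \eqref{eq:motion} and
\eqref{eq:M},
\[
\frac{d}{dt}E(\vu_n)=-\ip{\vH_n,M(\vu_n)\vH_n}=-\kappa_1\|\vH_n\|_{\mL^2}^2 .
\]
As $E(\vv)\ge\frac12\min(1,c)\|\vv\|_{\mH^1}^2$, the solution stays bounded and so
exists on $[0,T]$. Integrating in time gives \eqref{eq:bound}.

Finally, H\"older's inequality with $\frac16+\frac12=\frac23$ gives
\begin{equation}\label{eq:product}
\|M(\vv)\vw\|_{\mL^{3/2}}\le C(1+\|\vv\|_{\mL^6})\|\vw\|_{\mL^2}.
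\end{equation}
By \eqref{eq:motion} and \eqref{eq:bound}, $\partial_t\vu_n$ is therefore bounded
in $L^2(0,T;\mL^{3/2})$, and \eqref{eq:holder} follows from the Cauchy--Schwarz
inequality in time.
\end{proof}

\section{Existence of a weak solution}\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{The limit, and proof of (b) and (c).}
By \eqref{eq:bound} and Lemma~\ref{lem:Sobolev}, all the $\vu_n$ take values in one
compact subset of $\mL^{3/2}$. By \eqref{eq:holder} they are equicontinuous.
Lemma~\ref{lem:AA} and weak compactness in Hilbert space give a subsequence along
which
\[
\vu_n\to\vu\ \text{ in }C([0,T];\mL^{3/2}),
\qquad
\vH_n\rightharpoonup\vH\ \text{ in }L^2(0,T;\mL^2).
\]
For each $t$ the sequence $\vu_n(t)$ is bounded in $\mH^1$, and $\vu(t)$ is its
only possible weak limit point. Hence, for every $t\in[0,T]$,
\begin{equation}\label{eq:conv}
\vu_n(t)\to\vu(t)\quad\text{weakly in $\mH^1$ and strongly in $\mL^4$.}
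\end{equation}
In particular $\vu$ is measurable with values in the separable space $\mH^1$.
It inherits the bounds \eqref{eq:holder} and \eqref{eq:bound}, which prove (b)
and (c).

\smallskip
\underline{Proof of (d).}
The cubic map $\vf$ is continuous from $\mL^4$ to $\mL^{4/3}$. So for fixed $k$,
\eqref{eq:conv} gives $E'(\vu_n(s))\vphi_k\to E'(\vu(s))\vphi_k$ for every $s$,
with a uniform bound by \eqref{eq:bound}. Take $\vphi=\vphi_k$ in
\eqref{eq:field}, integrate in time and let $n\to\infty$:
\[
\int_0^t\ip{\vH,\vphi_k}\ds=-\int_0^tE'(\vu)\vphi_k\ds,\qquad t\in[0,T].
\]
The integrands thus agree outside a null set of times, which can be chosen
independent of $k$. By density, at almost every time,
\begin{equation}\label{eq:limitfield}
\ip{\vH+\vf(\vu),\vphi}=-\ip{\nabla\vu,\nabla\vphi}
\quad\text{for all }\vphi\in\mH^1.
\end{equation}
This says that $\Delta\vu=\vH+\vf(\vu)$ and that (d) holds. Since $\vu(t)$ is
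bounded in $\mL^6$, $\vf(\vu(t))$ is bounded in $\mL^2$. Hence
$\Delta\vu\in L^2(0,T;\mL^2)$ and, by H\"older's inequality,
$\vu\times\Delta\vu\in L^2(0,T;\mL^{3/2})$.

\smallskip
\underline{Proof of (a) and \eqref{eq:weak}.}
Let $\vphi\in C_0^\infty(D;\R^3)$ and $t\in[0,T]$. By \eqref{eq:motion},
\[
\ip{\vu_n(t)-\vu_0,\vphi}
=\int_0^t\ip{\vH_n,\ \kappa_1\vphi+\gamma\,\vphi\times\vu_n}\ds .
\]
In $L^2(0,T;\mL^2)$ the first factor on the right converges weakly, and the second
converges strongly by \eqref{eq:conv} and bounded convergence. The identity
therefore holds for $\vu$ and $\vH$. Since $\vphi$ is arbitrary, and
$M(\vu)\vH\in L^2(0,T;\mL^{3/2})$ by \eqref{eq:product},
\begin{equation}\label{eq:limitmotion}
\vu(t)=\vu_0+\int_0^tM(\vu)\vH\ds\quad\text{in }\mL^{3/2}.
\end{equation}
Substituting $\vH=\Delta\vu-\vf(\vu)$ and using $\vu\times\vf(\vu)=0$ gives (a).

Now apply (d) to $\vphi\times\vu\in\mH^1$. Since
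$\partial_j\vu\cdot(\vphi\times\partial_j\vu)=0$, at almost every time
\[
\ip{\vu\times\Delta\vu,\vphi}=\ip{\Delta\vu,\vphi\times\vu}
=-\sum_{j=1}^d\ip{\partial_j\vu,\partial_j\vphi\times\vu}
=-\ip{\vu\times\nabla\vu,\nabla\vphi}.
\]
Pairing (a) with $\vphi$ and using this identity and (d), we obtain
\eqref{eq:weak}.
\end{proof}

\begin{remark}\label{rem:dim}
Although not needed for Theorem~\ref{thm:main}, the conclusions
of~\cite{Le} also hold for $d\ge4$ when $\vu_0\in V:=\mH^1\cap\mL^4$. This
condition is forced by Definition~\ref{def:weak} at $t=0$, and is automatic if $d=4$.

Take $\{\vphi_k\}$ dense in $V$. The energy bounds $\vu_n(t)$ in $V$, so
\eqref{eq:product} and \eqref{eq:holder} hold with $\mL^4$ and $\mL^{4/3}$ in
place of $\mL^6$ and $\mL^{3/2}$. In \eqref{eq:conv} we get weak convergence in $V$
and strong convergence in $\mL^2$, hence in $\mL^3$. Thus
$\vf(\vu_n(t))\to\vf(\vu(t))$ in $\mL^1$ and, by boundedness, weakly in
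$\mL^{4/3}$. The same two passages to the limit give \eqref{eq:limitfield} for
$\vphi\in V$, and \eqref{eq:limitmotion} in $\mL^{4/3}$.

In \eqref{eq:limitfield} choose $\vphi=\min(|\vu|^2,R)\,\vu\in V$. Then
$\nabla\vu\cdot\nabla\vphi\ge0$ and $\vf(\vu)\cdot\vphi\ge c\mu|\vphi|^2$, so
$c\mu\|\vphi\|_{\mL^2}\le\|\vH\|_{\mL^2}$. Letting $R\to\infty$ gives
$\vu\in L^6(0,T;\mL^6)$. Consequently $\vf(\vu)$ and $\Delta\vu$ lie in
$L^2(0,T;\mL^2)$, and $M(\vu)\vH\in L^{3/2}(0,T;\mL^{3/2})$. Now (a), (c) and
\eqref{eq:weak} follow as before, and \eqref{eq:limitmotion} gives (b) for
$\alpha\le\frac13$.
\end{remark}

\section{Appendix}

These are the classical theorems quoted above; see \cite{Leoni}, \cite{Hartman}
and \cite{Munkres}, respectively.

\begin{lemma}[Sobolev, Rellich--Kondrachov]\label{lem:Sobolev}
Let $D\subset\R^d$ be a bounded domain with a bounded extension operator
$H^1(D)\to H^1(\R^d)$, and let $1\le q<\infty$. If $\frac1q\ge\frac12-\frac1d$,
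then $\mH^1$ embeds continuously in $\mL^q$. The embedding is compact if the
inequality is strict.
\end{lemma}

\begin{lemma}[Picard--Lindel\"of]\label{lem:ODE}
If $F:\R^N\to\R^N$ is locally Lipschitz, then $y'=F(y)$, $y(0)=y_0$ has a $C^1$
solution on a maximal interval $[0,t^*)$. If this solution is bounded, then
$t^*=\infty$.
\end{lemma}

\begin{lemma}[Arzel\`a--Ascoli]\label{lem:AA}
An equicontinuous sequence of maps from $[0,T]$ into a compact metric space has a
uniformly convergent subsequence.
\end{lemma}

\end{document}
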